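\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}
\usepackage{xspace}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cat}{{\upshape CAT($0$)}\xspace}
\newcommand{\catm}{{\upshape CAT($-1$)}\xspace}
\newcommand{\se}{\subseteq}
\newcommand{\epsi}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}

\begin{document}

\title{Extreme points in non-positive curvature without branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bounded complete \catm space which has no extreme points, has no branching geodesics, and is a smooth Riemannian three-manifold with convex boundary away from one point. Neither the singular point nor the third dimension can be dispensed with.
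\end{abstract}
\maketitle

\section{Introduction}
A bounded closed convex subset of a Hilbert space is the closed convex hull of its extreme points. This case of the Krein--Milman theorem can be formulated in any complete \cat space, a point being \emph{extreme} when no geodesic segment has it as an interior point. It remains true for compact sets~\cite{Buehler}.

\medskip

Monod~\cite{Monod16} showed that it fails in general. His \emph{rose} is a bounded complete \cat space, or even a \catm space, with no extreme point at all. It is moreover compact Hausdorff for the \emph{convex topology}, whose closed sets are generated by the closed convex sets.

The rose is a two-dimensional complex. It is singular along infinitely many segments, and geodesics branch at each of them. The recent examples of Goodwin~\cite{Goodwin} and Lytchak~\cite{Lytchak}, in which three points have a non-compact closed convex hull, are cones over graphs and branch in the same way. Smooth convex sets, on the other hand, tend to have a great many extreme points: in a generic Riemannian manifold of dimension at least three, every point of a smooth convex hypersurface is extreme~\cite{LP}.

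\medskip

One could therefore hope to rescue Krein--Milman by a regularity assumption. For instance, one could ask that geodesics \emph{do not branch}, meaning that the union of two segments with more than one common point is again a segment. Or one could ask that all tangent cones embed isometrically in Hilbert space, as for the \emph{Hilbert--Hadamard spaces} of Gong, Wu and Yu~\cite{GWY}. We show that both together, and much more, are not enough.

\begin{thmA}
There exists a bounded complete \catm space $X$ without extreme points such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item geodesics in $X$ do not branch;
\item the complement of a single point of $X$ is a smooth Riemannian three-manifold with convex boundary;
\item every tangent cone of $X$ is isometric to $\RR^3$ or to a closed half-space of $\RR^3$;
\item for the convex topology, $X$ is compact Hausdorff, and indeed homeomorphic to a closed three-ball.
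\end{enumerate}
\end{thmA}

It is natural to try to remove the last singular point. By Hopf--Rinow this would require an infinite-dimensional manifold, but there the curvature can be unbounded on bounded sets, which seems to leave enough room. One could also try to return to dimension two. Both are impossible.

\begin{thmB}
Let $X$ be a bounded complete \cat space. Each of the following conditions implies that $X$ is the closed convex hull of its extreme points.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every point has a neighbourhood with curvature bounded below in the sense of Alexandrov; the bound may depend on the point.
\item Geodesics do not branch and compact subsets have covering dimension at most two.
\end{enumerate}
\end{thmB}

By~(i), Krein--Milman holds for all bounded closed convex sets in all Hadamard manifolds modelled on a Hilbert space. The space of Theorem~A satisfies the condition in~(i) at every point but one.

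\medskip

From the rose we borrow the contest between $\sum 1/n$ and $\sum 1/n^2$, in the guise of the integrals of $1/(y|\log y|)$ and $1/(y\log^2 y)$ near zero. We use it to grow a negatively curved ``lily'' whose boundary is saddle-shaped. The main step is then to alter the metric in a thin layer so that this boundary becomes convex, while every boundary point acquires a geodesic running through it.

\begin{rems*}
(i)~Raising the second fundamental form in a thin collar, as in Lemma~\ref{lem:up} below, is a familiar technique; see~\cite{BH-boundary} for scalar curvature and~\cite{WZ} for related constructions in negative curvature. Lemma~\ref{lem:down} is in the spirit of Gromov's local flexibility~\cite{BH-flex}. What we need in addition is a boundary ruled by geodesic segments.

(ii)~The proof of Theorem~B(i) uses slices and generic perturbations, as in the linear theory~\cite{Edelstein,Stegall}. For farthest points under a global lower curvature bound and with extendable geodesics, see~\cite{EN}. We make neither assumption.

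(iii)~We do not know whether Krein--Milman holds for bounded closed convex sets in every complete \cat space in which each segment extends to a unique line.
\end{rems*}

\section{The lily}
For a Riemannian three-manifold with boundary $\Sigma$, we write $\nu$ for the outward unit normal, $h$ for the induced metric, $K_\Sigma$ for its Gauss curvature and $A=\langle\nabla_\cdot\nu,\cdot\rangle$ for the second fundamental form. Thus $K_\Sigma=\sec(T\Sigma)+\det A$. If $\sec\le\kappa$ and $K_\Sigma\le\kappa$, then the path metric is locally CAT($\kappa$) by~\cite{ABB}. The boundary is \emph{convex} if $A\ge0$; in that case shortest paths are Riemannian geodesics, see~\cite{Bishop}. Tangent cones are understood to be completed.

\step{Two metrics on a strip}
Let $Y=\{z=x+iy: 0<y\le1\}$ and define $h_j=e^{2u_j}|dz|^2$ for $j=0,1$ by
$$e^{u_0}=\frac{2\pi|e^{\pi z}|}{1+|1+e^{\pi z}|^2},\qquad e^{u_1}=\frac1{yL},\qquad\text{where } L=2-\log y.$$
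When applied to functions of $z$, the symbols $\nabla$ and $\Delta$ are Euclidean.

The metric $h_0$ is the pull-back of the round metric under $z\mapsto1+e^{\pi z}$. It identifies $Y$ with an open hemisphere together with an open arc of length $3\pi/2$ of the equator. We have $\Delta u_0=-e^{2u_0}$, both $e^{u_0}$ and $\nabla u_0$ are bounded, and $\partial_yu_0=0$ for $y=1$. The metric $h_1$ is complete because $\int_0 dy/(yL)$ diverges. We record that
\begin{equation}\label{eq:u1}
L\ge2,\qquad yL\le2,\qquad yL^2\le4,\qquad u_1'=-\frac1y+\frac1{yL},\qquad u_1''>0.
\end{equation}

\step{A negatively curved metric}
Fix a smooth convex function $\Phi$ on $\RR$ with $\Phi(t)=0$ for $t\le-1$ and $\Phi(t)=t$ for $t\ge1$. For $r>0$, put $S=\sinh r$, $C=\cosh r$ and $\sigma=\log\tanh(r/2)$, so that $d\sigma=dr/S$. Given a smooth convex non-decreasing function $\lambda=\lambda(\sigma)$, we define on $(0,\infty)\times Y$
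$$v=\lambda+\Phi(\lambda+u_1),\quad e^{2V}=e^{2u_0}+e^{2v},\quad e^U=Se^V,\quad g_\lambda=dr^2+e^{2U}|dz|^2.$$
Notice that $v$ is a convex function of $(\sigma,y)$ with $v_\sigma\ge\lambda'$ and $v\ge2\lambda+u_1$. We claim that the curvature of $g_\lambda$ satisfies
\begin{equation}\label{eq:sec}
\sec\le-1-V_\sigma/S^2\le-1.
\end{equation}

The level surfaces of $r$ are umbilic with principal curvature $U_r$. Hence planes containing $\partial_r$, and planes orthogonal to $\partial_r$, have respective curvatures
\begin{align*}
-U_{rr}-U_r^2&=-1-S^{-2}\big(V_{\sigma\sigma}+V_\sigma(C+V_\sigma)\big),\\
-e^{-2U}\Delta U-U_r^2&=-1-S^{-2}\big(e^{-2V}\Delta V+1+V_\sigma(2C+V_\sigma)\big).
\end{align*}
By Codazzi's equation, the mixed term of the curvature tensor has norm $S^{-2}e^{-V}|\nabla V_\sigma|$. Therefore~\eqref{eq:sec} will follow from
\begin{equation}\label{eq:psh}
V_{\sigma\sigma}\ge0,\qquad\Delta V+e^{2V}\ge0,\qquad|\nabla V_\sigma|^2\le V_{\sigma\sigma}\,(\Delta V+e^{2V}).
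\end{equation}
This is a variant of the classical computation for sums of conformal metrics~\cite{GR}. With $p=e^{2v-2V}$, $m=2p(1-p)$ and $w=v-u_0$, we have $V_\sigma=pv_\sigma$ and
\begin{gather*}
V_{\sigma\sigma}=pv_{\sigma\sigma}+mw_\sigma^2,\qquad\nabla V_\sigma=p\nabla v_\sigma+mw_\sigma\nabla w,\\
\Delta V+e^{2V}\ge pv_{yy}+m|\nabla w|^2.
\end{gather*}
Since $|\nabla v_\sigma|^2\le v_{\sigma\sigma}v_{yy}$ by convexity, \eqref{eq:psh} follows from Cauchy--Schwarz.

\smallskip
From now on, $g=g_\lambda$ for $\lambda=c+1+\sigma/T$, where $c\ge2$ is a large constant and $T=24e^{4c+4}$. Then $\sec<-1$ by~\eqref{eq:sec}. For $-T\le\sigma\le-1$ we have $c\le\lambda\le c+1$, hence $v=2\lambda+u_1$ and $1-p\le e^{2u_0-4c}(yL)^2$. In view of~\eqref{eq:u1} and of $V_y-u_1'=(1-p)(\partial_yu_0-u_1')$, we can choose $c$ so that in this range
\begin{equation}\label{eq:range}
|V_y-u_1'|\le\frac14,\qquad e^{2V}\le\frac{2e^{4c+4}}{(yL)^2},\qquad C+V_\sigma\le3.
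\end{equation}

\step{The boundary}
Choose a smooth concave function $q$ on $(-\infty,-1]$ with $q=1/2$ on $(-\infty,-T]$, $q(-1)=0$ and $-1/T\le q'\le0$. We set
$$\rho=1/L-q(\sigma),\qquad N=\{(r,z):\sigma\le-1,\ \rho\le0\}.$$
The set $N$ is closed in $(0,\infty)\times Y$, and $\sigma<-1$ on $N$. The coordinates $(\sigma,x,1/(Lq))$ show that $N$ is diffeomorphic to a closed half-space, with boundary $\Sigma=\{\rho=0\}$. We claim that
\begin{equation}\label{eq:saddle}
\det A\le0\quad\text{on }\Sigma,\qquad\text{and hence}\quad K_\Sigma<-1.
\end{equation}

Recall that $A$ is a positive multiple of the restriction of $\Hess\rho$. For $\sigma\le-T$, the boundary is given by $y=1$ and this restriction is $pv_y\rho_y\,dx^2$. Thus $A\le0$ and $\det A=0$ there. Moreover $A=0$ for $\sigma\le\sigma_0$, where $\sigma_0<-T$ is defined by $\lambda(\sigma_0)=-1$.

For $\sigma\ge-T$, the tangent plane is spanned by $\partial_x$ and $W=\rho_y\partial_r-\rho_r\partial_y$. We have $\rho_y=1/(yL^2)$ and $0\le\rho_\sigma\le1/T$, while $V_y\le-1/(4y)$ by~\eqref{eq:u1} and~\eqref{eq:range}. Hence
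$$\Hess\rho\,(\partial_x,\partial_x)=V_y\rho_y+e^{2V}(C+V_\sigma)\rho_\sigma\le\frac1{(yL)^2}\Big(-\frac14+\frac{6e^{4c+4}}T\Big)=0.$$
On the other hand,
$$\Hess\rho\,(W,W)=\frac{\rho_y^2}{S^2}\big(\rho_{\sigma\sigma}+(C+2V_\sigma)\rho_\sigma\big)+\rho_r^2\big(\rho_{yy}-V_y\rho_y+e^{2U}U_r\rho_r\big).$$
This is non-negative because $q$ is concave and $\rho_{yy}/\rho_y=u_1'+1/(yL)>V_y$. Thus $A$ is not definite, which proves~\eqref{eq:saddle}.

\step{The tip}
The length of $\{r\}\times\gamma$ tends to zero with $r$ for any smooth path $\gamma$ in $Y$. We can therefore add to $N$ a point $o$, the \emph{tip}, with $d(o,\cdot)=r$. The length space $N\cup\{o\}$ is bounded, and it contracts radially to $o$ since $q$ is non-increasing.

It is also complete. Indeed, a Cauchy sequence that does not converge to $o$ eventually lies in a region $r\ge\epsi>0$, and so do short paths between its terms. In that region $g$ dominates a multiple of the complete metric $dr^2+h_1$, and $N$ is closed. For the same reason, $\widehat X=((0,\infty)\times Y)\cup\{o\}$ is complete. Small balls around $o$ are the same in both spaces.

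We now prove that $\widehat X$ is \catm. Exhaust the open hemisphere by concentric closed caps $Y_j\se Y$. Let $\lambda_j=\Phi(\lambda+n_j)-n_j$ with $n_j\ge j$ large, and let $X_j$ be $((0,\infty)\times Y_j)\cup\{o\}$ with the path metric of $g_{\lambda_j}$. Its boundary is ruled by radial geodesics and thus has $\det A\le0$. By~\eqref{eq:sec} and~\cite{ABB}, $X_j$ is locally \catm away from $o$.

Near $o$, the space $X_j$ is the hyperbolic cone over $(Y_j,h_0+e^{-2n_j}|dz|^2)$. This surface has curvature at most one by~\eqref{eq:psh}. For $n_j$ large it inherits from the round cap a convex boundary and a strictly convex function. It then has no closed geodesic and is CAT($1$) by~\cite[II.4.16]{BH}. Its hyperbolic cone is \catm by~\cite[II.3.14]{BH}, and so is $X_j$ by the Cartan--Hadamard theorem~\cite[II.4.1]{BH}.

Finally, $g_{\lambda_j}\ge g$, with equality on any given compact set for $j$ large. Since paths can be pushed off the boundary, the distances of $X_j$ converge to those of $\widehat X$ on the dense set $\{y<1\}$. Thus the complete length space $\widehat X$ is a four-point limit of \catm spaces, and is \catm by~\cite[II.3.9]{BH}.

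\smallskip
In particular, the geodesics issuing from $o$ are the radial ones. Moreover,
\begin{equation}\label{eq:angle}
\text{the angle at $o$ between the rays over $z,z'\in Y$ is their spherical distance.}
\end{equation}
The angle is at least that distance because $g\ge dr^2+S^2h_0$. It is at most that distance because $V\to u_0$ as $r\to0$, uniformly along any path in $Y$.

\step{Barriers}
The following preparation is only needed for the convex topology. A \emph{barrier} is a smooth function $G$ on $N$ with $\Hess G>0$ everywhere and $\nu G>0$ on $\Sigma$. A family of functions is \emph{tame} if it has only finitely many distinct restrictions to any compact set.

The function $f=\cosh r-1$ satisfies $0<f<1/3$, $\Hess f\ge g$ and $\nu f\ge0$. Moreover $\nu f$ is bounded away from zero on $\Sigma\cap\{y\le1/2\}$, where $r$ and $\rho_r$ are bounded away from zero and $e^{-U}\rho_y$ is bounded. Add to $f$ the product of $\rho$ with a positive function that is small in the strong (Whitney) $C^2$ topology. This gives a barrier $F$ with
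$$f/2\le F\le3f/2<1/2,\qquad\Hess F\ge g/2,\qquad\nu F>\nu f.$$

Let $n\ge2$ be an integer and $\delta=1/n$. We claim that there are finitely many smooth functions $k\colon Y\to[0,1]$ such that:
\begin{enumerate}[label=(\alph*)]
\item each $k$ vanishes on $\{|x|\le n,\ y\ge1/n\}$;
\item the sets $\{k=1\}$ cover the complement of a compact subset of $Y$;
\item each $F-k$ satisfies the two barrier inequalities on $\{F\ge\delta/2\}$.
\end{enumerate}
On $\{F\ge\delta/2\}$, the radius $r$ stays in a compact subinterval of $(0,\infty)$. There $U-u_1$ is bounded and has bounded gradient for $dr^2+h_1$, because $e^{2V-2u_1}=e^{2u_0}(yL)^2+e^{2v-2u_1}$ and $v-u_1=2\lambda$ for small $y$. Thus $g$ and $dr^2+h_1$ are comparable and their connections differ by a bounded tensor.

Fix a smooth non-increasing $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We take $k=\theta(b/\Lambda)$, where $b$ is a function on $Y$ that is smooth on $\{b>0\}$ and there satisfies $|db|\le4$ and $\Hess b\ge-4h_1$ with respect to $h_1$. On $\{F\ge\delta/2\}$ we then have $|dk|=O(1/\Lambda)$ and $\Hess k\le O(1/\Lambda)g$ with respect to $g$, uniformly in $b$. We fix $\Lambda$ so large that $\Hess(F-k)>0$ there, and that $\nu(F-k)>0$ there whenever $y\le1/2$.

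We first use $b=M\pm x$, which satisfy the required bounds by~\eqref{eq:u1}. Here (c) holds since $\nu x=0$, and (a) holds for $M$ large. Next, extend $u_1$ to a smooth convex function on $(0,\infty)$ that is eventually constant, so that $h_1$ makes the upper half-plane a Hadamard surface. For $\xi\in\RR$ and $\epsi<1$, the half-disc $\{|z-\xi|\le\epsi\}$ is convex, since its boundary has geodesic curvature $e^{-u_1}/(\epsi L)>0$. The distance $b$ to this half-disc is convex and $1$-Lipschitz, and smooth where positive. For $\epsi$ small, $k$ is supported in $\{y<1/n\}$, so that (a) and (c) hold. Finitely many of these half-discs cover $[-M,M]\times(0,\epsi/2]$, whence (b). This proves the claim.

To each $n$ and each of the corresponding $k$ we associate
$$G=\delta(F+1)+\frac\delta2\,\Phi\Big(\frac2\delta\big(F-k-\delta(F+1)\big)\Big).$$
This is a convex function of the pair $(F-k,\delta(F+1))$ whose partial derivatives are non-negative with sum one, and the first of them vanishes where $F\le\delta/2$. Hence $G$ is a barrier. Furthermore,
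\begin{equation}\label{eq:G}
G=F\ \text{ where $k=0$ and $F\ge2\delta$},\qquad G\le2\delta\ \text{ where $k=1$ or $F\le\delta$}.
\end{equation}
In particular, the family $\mathcal G$ of all these barriers is tame.

\step{The space $X$}
The next statement is proved in Section~\ref{sec:paint}.

\begin{prop*}
Let $(N,g)$ be a Riemannian three-manifold with boundary $\Sigma$ such that $\sec<-1$ and $K_\Sigma<-1$. Let $Z\se\Sigma$ be closed. Suppose that $A$ has a negative eigenvalue at each point of $Z$, and that at each other point it is negative definite or zero. Let $O\se N$ be an open neighbourhood of $\supp A$.

Then there is a smooth metric $g'$ with $\sec<-1$ and $g/2\le g'\le2g$, equal to $g$ outside $O$, for which $\Sigma$ is convex and every point of $\Sigma$ is interior to a geodesic of $N$ contained in $\Sigma$.

Given a tame family of barriers and a continuous function $\epsi>0$ on $N$, we can arrange that for each $G$ in the family there is a $g'$-barrier $G'$ with $|G'-G|\le\epsi$ and $G'=G$ outside $O$.
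\end{prop*}

To apply it, choose a smooth function $\omega$ on $N$ that vanishes on $\Sigma$ and on $\{\sigma\le\sigma_0\}$, with $\nu\omega>0$ on $\Sigma\cap\{\sigma>\sigma_0\}$. We take it so small in the strong $C^2$ topology that $|\omega|\le1$ and that the metric $e^{-2\omega}g$ still has $\sec<-1$ and admits all $G\in\mathcal G$ as barriers. This metric induces $h$ on $\Sigma$ and has second fundamental form $A-(\nu\omega)h$. By~\eqref{eq:saddle} and the description of $A$ for $\sigma\le-T$, it satisfies the assumptions of the proposition with
$$Z=\Sigma\cap\{\sigma\ge-T\},\qquad O=\{\sigma>\sigma_0-1\}.$$
We use the family $\mathcal G$ and a function $\epsi\le F/2$ such that $\{\epsi\ge t\}$ is compact for all $t>0$.

The \emph{lily} is the space $X=N\cup\{o\}$ with the path metric of the resulting $g'$. Since $g'$ is comparable to $g$, the lily is bounded, complete and contractible. Since $g'=g$ near $o$, it is locally \catm at $o$ as well as on $N$. Therefore $X$ is \catm by Cartan--Hadamard, and it satisfies~(ii). Assertion~(iii) is clear on $N$ and follows from~\eqref{eq:angle} at $o$.

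No point of $N$ is extreme, by the proposition. Neither is $o$, by~\eqref{eq:angle}, since an arc of length $3\pi/2$ of the equator contains antipodal points.

Geodesics cannot branch at a point of $N$, where they solve the geodesic equation. If a geodesic reaches $o$ along the ray over $z$, then by~\eqref{eq:angle} it can only continue along the ray over the antipode of $z$. This proves~(i).

\smallskip
We turn to~(iv). Near $o$, each $G'$ equals $\delta(F+1)=\delta+O(r^2)$, so it extends to a continuous convex function on $X$. For fixed $n$, consider the finitely many closed convex sets $\{G'\le3\delta\}$. By (b) and~\eqref{eq:G}, they cover the complement in $X$ of a compact subset of $N$. They all miss any given point $a\in N$ once $n$ is large, for then $G'(a)\ge F(a)/2>3\delta$.

View $X$ as the one-point compactification of $N$, which is a closed three-ball. Let $E$ be closed for that topology and let $a\notin E$. We can cover $E$ by finitely many closed convex sets that miss $a$. Indeed, if $a=o$ then $E$ is a compact subset of $N$ and we use small closed balls. If $a\in N$, we use the above sets, and small closed balls for the compact part of $E$ that remains. Thus $E$ is closed for the convex topology. The latter is quasi-compact by~\cite[Thm.~14]{Monod06} and refines a Hausdorff topology, so the two topologies coincide. This completes the proof of Theorem~A, given the proposition.

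\section{Painting the lily}\label{sec:paint}

\begin{flushright}
\begin{minipage}[t]{0.6\linewidth}\itshape\small
To gild refined gold, to paint the lily\ldots
\begin{flushright}
\upshape\small
William Shakespeare, \emph{King John}
\end{flushright}
\end{minipage}
\end{flushright}
\vspace{3mm}

Let $(N,g)$ be a Riemannian three-manifold with boundary and $\sec<-1$. Near a compact subset of $\Sigma$ we write $g=ds^2+h_s$ with $s\le0$, and $A_s=\frac12\partial_sh_s$. Below, $o(1)$ is uniform as $\delta\to0$.

Given a compact neighbourhood in $N$ of a compact set $K\se\Sigma$, a \emph{deformation near $K$} is a family of metrics $g_\delta$ with the following properties. They induce $h$ on $\Sigma$, agree with $g$ outside the given neighbourhood, converge uniformly to $g$, and have $\sec<-1$ for small $\delta$. Moreover, each barrier $G$ is a uniform limit of functions $G_\delta$ that agree with $G$ outside the neighbourhood and are $g_\delta$-barriers for small $\delta$. In both lemmas the neighbourhood is arbitrary.

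\begin{lem}\label{lem:down}
Let $\gamma\se\Sigma$ be a compact smooth embedded arc with $A(\gamma',\gamma')<0$. There is a deformation near $\gamma$ whose second fundamental form is at most $A+o(1)$, and is negative definite along $\gamma$ for small $\delta$.
\end{lem}

\begin{proof}
Choose coordinates $(t,t')$ on $\Sigma$ near $\gamma$ with $t=0$ on $\gamma$. We work in a neighbourhood of $\gamma$ in $N$ so small that $A_s\le0$ on $\ker dt$; here $A_s$ vanishes on $\partial_s$. Let $\zeta\ge0$ be smooth, compactly supported in this neighbourhood, and so large on $\gamma$ that $A-\zeta\,dt^2$ is negative definite there.

There is a smooth function $\psi$ with $|\psi|,|\psi'|\le\delta$, $-\delta\le\psi''\le1$ and $\psi''(0)=1$: integrate twice a sufficiently narrow bump of height one and multiply by a fixed cut-off. Put
$$u=\zeta\psi(t),\qquad g_\delta=g+2\,ds\,du.$$
Then $u\to0$ in $C^1$ and its coordinate Hessian is $\zeta\psi''dt^2+o(1)$. The metric $g_\delta$ induces $h$, and the formula for the Christoffel symbols gives the second fundamental form $A-\zeta\psi''dt^2+o(1)$, as required.

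To estimate the curvature, extend $h_s$ smoothly to small $s>0$ and let $\Psi$ be the map that replaces $s$ by $s+u$. Then
$$g_\delta=\Psi^*g-k,\qquad k=du^2+(h_{s+u}-h_s).$$
Since $\Psi$ tends to the identity in $C^1$, the curvature tensor $\Psi^*R$ of $\Psi^*g$ tends to the curvature tensor $R$ of $g$. Both $g_\delta$ and $\Psi^*g$ are bounded in $C^1$, and $k\to0$ in $C^1$. Up to $o(1)$, their curvature tensors thus differ only through the second derivatives of $k$. That is, for bounded constant vector fields $V,W$,
$$(R_\delta-R)(V,W,W,V)=\tfrac12\big(\partial_V^2k(W,W)+\partial_W^2k(V,V)-2\partial_V\partial_Wk(V,W)\big)+o(1).$$
In the contribution of $du^2$ the third derivatives of $u$ cancel, leaving $(\partial_V\partial_Wu)^2-\partial_V^2u\,\partial_W^2u$. This is $o(1)$ because $dt^2$ has rank one. The contribution of $h_{s+u}-h_s$ is
$$\zeta\psi''A_s(J,J)+o(1),\qquad\text{where } J=dt(V)W-dt(W)V\in\ker dt.$$
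This is at most $o(1)$, since $A_s(J,J)\le0$ and $\psi''\ge-\delta$. Hence $\sec<-1$ for small $\delta$.

Given a barrier $G$, extend it smoothly and set $G_\delta=G\circ\Psi$. Its Hessian for $\Psi^*g$ is $\Psi^*\Hess G$, and the Christoffel symbols of $\Psi^*g$ and $g_\delta$ differ by $o(1)$. Thus the Hessian and the normal derivative of $G_\delta$ for $g_\delta$ converge to those of $G$ for $g$.
\end{proof}

\begin{lem}\label{lem:up}
Let $P$ be a compactly supported smooth symmetric form on $\Sigma$ which at each point is positive definite or zero. Suppose that $K_\Sigma-\det(A+\tau P)<-1$ for all $\tau\in[0,1]$. Then there is a deformation near $\supp P$ with second fundamental form $A+P$.
\end{lem}

\begin{proof}
There is a smooth function $\chi$ on $(-\infty,0]$, supported in $[-\delta,0]$, with
$$\chi(0)=0,\quad\chi'(0)=1,\quad|\chi|\le\delta,\quad-\delta\le\chi'\le1,\quad\chi''\ge-\delta,$$
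and such that $\chi''\ge1/\delta$ wherever $\chi'\ge\delta$. Indeed, multiply $\eta(e^{s/\eta}-1)$ by a cut-off equal to one on $[-\delta/2,0]$ and take $\eta$ small. The metric $g_\delta=g+2\chi(s)P$ induces $h$ and has second fundamental form $A+P$.

The curvature tensor of $ds^2+h_s$ has tangential part $K(h_s)-\det A_s$, mixed part given by the tangential covariant derivative of $A_s$, and radial part $A_s^2-\frac12\partial_s^2h_s$. At a point $(s,a)$ with $-\delta\le s\le0$ and $a\in\Sigma$, it follows that
$$R_\delta(V,W,W,V)=R_{a,\tau}(V,W,W,V)-\chi''P(J,J)+o(1),$$
where $\tau=\chi'(s)$ and $J=ds(V)W-ds(W)V$. Here $R_{a,\tau}$ is obtained from the three expressions at $s=0$ by substituting $A+\tau P$ for $A_s$; it is continuous in $(a,\tau)$. It is the curvature tensor of $g$ if $\tau=0$. The same holds if $P(a)=0$, since $P\ge0$ then forces the first derivatives of $P$ to vanish at $a$.

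Suppose that, along a sequence $\delta\to0$, some planes have curvature at least $-1$. We can assume that $a$, $\tau$ and orthonormal bases $V,W$ of these planes converge. The term $-\chi''P(J,J)$ is at most $o(1)$, so $R_{a,\tau}$ is at least $-1$ on the limit plane. In the limit we therefore have $\tau>0$ and $P(a)>0$; by our assumption on $K_\Sigma$, the limit plane is not $T_a\Sigma$. But then $P(J,J)$ has a positive limit and $\chi''\to\infty$, so the curvatures tend to $-\infty$. This is a contradiction.

Given a barrier $G$, let $\zeta\ge0$ be a cut-off on $\Sigma$ equal to one on $\supp P$, and put $G_\delta=G+\beta\zeta\chi(s)$ with $\beta>0$. Then $\nu G_\delta\ge\nu G>0$. The Hessian of $G_\delta$ for $g_\delta$ has the form
$$H_{a,\tau}+\beta\zeta\chi''ds^2+o(1)$$
with $H_{a,\tau}$ continuous in $(a,\tau)$. If $\tau=0$ or $P(a)=0$, then $H_{a,\tau}=\Hess G+O(\beta)$. In all cases its restriction to $T_a\Sigma$ is $\Hess G+\tau(\nu G)P+O(\beta)$. Fix $\beta$ so small that these forms are positive definite for $\tau\in[0,1]$. The preceding argument, with unit vectors instead of planes, shows that $\Hess G_\delta>0$ for small $\delta$.
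\end{proof}

We now prove the proposition. Each lemma will be applied countably many times in succession, in a locally finite family of compact neighbourhoods inside $O$. The metric therefore stabilizes on every compact set. By tameness only finitely many barriers need attention at each step, and the family stays tame if barriers that agree near the neighbourhood are modified alike. Taking $\delta$ small enough at each step ensures the bounds on $g'$ and $G'$. Notice that $h$, and with it $K_\Sigma$ and the geodesics of $\Sigma$, never change.

\step{Making the boundary concave along a net}
Let $\Omega=\{A\ne0\}$, an open subset of $\Sigma$ containing $Z$. At any point of $Z$, choose a unit vector on which $A$ is negative and extend it locally to a unit field whose integral curves are geodesics of $h$. In a chart, take a small thin rhombus centred at the point, with its long diagonal along this vector. In this way we obtain a locally finite sequence of compact discs $D_i\se\Omega$ whose interiors cover $Z$, with two properties. The boundary of $D_i$ consists of four arcs on whose tangents $A$ is negative, and $D_i$ carries a geodesic unit field $e_i$ with $A(e_i,e_i)<0$.

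Apply Lemma~\ref{lem:down} to all these arcs in turn, in neighbourhoods that meet $\Sigma$ within $\Omega$. At each step $A$ increases by at most $o(1)$, on a compact subset of $\Omega$. We can therefore keep it negative on all $e_i$ and on the tangents of all arcs. We can also keep it negative definite along the arcs already treated and on $\Omega\setminus\bigcup_i\operatorname{int}D_i$.

We still write $g$ and $A$ for the result. Let $E$ be the set of points of $\Omega$ where $A$ is not negative definite. It is closed in $\Sigma$, contained in $\bigcup_iD_i$, and disjoint from all $\partial D_i$. Hence it lies in the union $\Omega'$ of the \emph{disjoint} open sets $\operatorname{int}D_i\setminus\bigcup_{j<i}D_j$. The fields $e_i$ define on $\Omega'$ a single geodesic unit field $e$ with $a:=-A(e,e)>0$.

\step{Making the boundary convex}
The function $\eta=-1-\max(K_\Sigma,K_\Sigma-\det A)$ is positive, since $K_\Sigma-\det A=\sec(T\Sigma)$. We choose a smooth function $b\ge0$ on $\Sigma$, with support in $\Omega'$, such that
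\begin{equation}\label{eq:b}
-\det A<ab<\max(-\det A,0)+\eta\qquad\text{on }\Omega'.
\end{equation}
These conditions are convex in $b$. They are met by a constant near each point of $E$, and by zero outside $E$. A partition of unity therefore provides $b$.

Let $B=b\,(h-\langle e,\cdot\rangle^2)$, extended by zero. Then $B\ge0$ and $B(e,e)=0$. Put $P=B-A$. On $\Omega'$ we have $P(e,e)=a>0$ and $\det P=\det A+ab>0$, so that $P$ is positive definite. Moreover, for $\tau\in[0,1]$, \eqref{eq:b} gives
$$\det(A+\tau P)=(1-\tau)^2\det A-\tau(1-\tau)ab>\min(\det A,0)-\eta=K_\Sigma+1.$$
Outside $\Omega'$, the form $P=-A$ is positive definite or zero, and $\det(A+\tau P)\ge0>K_\Sigma+1$.

We can thus split $P$ by a partition of unity and apply Lemma~\ref{lem:up} to the pieces in turn. The resulting metric $g'$ has second fundamental form $B$, so $\Sigma$ is convex. A geodesic of $h$ on whose tangents $B$ vanishes is a geodesic of $g'$. Through a point of $\Omega'$, we take the integral curve of $e$. Near any other point $B$ vanishes identically, and any short geodesic of $h$ will do. This proves the proposition.

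\section{Where extreme points remain}
We finally prove Theorem~B. Let $X$ be a bounded complete \cat space with more than one point.

\step{Curvature locally bounded below}
We only use the following consequence of~(i). Every $p\in X$ is the centre of arbitrarily small closed balls $B$ such that
\begin{equation}\label{eq:conc}
t\mapsto d(a,\gamma(t))^2-\tfrac54t^2\quad\text{is concave}
\end{equation}
for all $a\in B$ and all unit speed geodesics $\gamma$ in $B$. For convex subsets of a Riemannian Hilbert manifold, this also follows directly from the smoothness of $d^2$ near the diagonal.

Let $\mathcal F$ be the complete metric space of bounded continuous convex functions on $X$, with the uniform distance. For $f\in\mathcal F$ and $\eta>0$, consider the slice $S(f,\eta)=\{f>\sup f-\eta\}$. Let $R(f)$ be the limit of its circumradius as $\eta\to0$. Since
\begin{equation}\label{eq:slice}
S(f',\eta)\se S(f,\eta+2\|f-f'\|),
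\end{equation}
the function $R$ is upper semi-continuous. By Baire's theorem, its points of continuity are dense in $\mathcal F$. We claim that $R$ vanishes at each of them.

This will suffice. If $R(f)=0$, then by completeness $f$ attains its maximum at exactly one point, which is extreme since $f$ is convex. Let $X'$ be the closed convex hull of the extreme points. If $X'\ne X$, any such $f$ close enough to $d(\cdot,X')$ yields an extreme point outside $X'$, which is absurd.

\smallskip
Suppose then that $R=R(f)>0$. Let $p_\eta$ and $R_\eta$ be the circumcentre and circumradius of $S(f,\eta)$. The \cat inequality gives $d(p_\eta,p_{\eta'})^2\le R_\eta^2-R_{\eta'}^2$ for $\eta'<\eta$. Hence $p_\eta$ converges to a point $p$, and
\begin{equation}\label{eq:rad}
R\le\sup_{S(f,\eta)}d(p,\cdot)\le R+o(1)\qquad(\eta\to0).
\end{equation}
Fix a ball $B$ around $p$ satisfying~\eqref{eq:conc}, of radius $\delta<R/2$. When $d(p,y)\ge\delta$, write $\bar y$ for the point of $[p,y]$ at distance $\delta$ from $p$. For small $\eta$, choose $x\in S(f,\eta)$ with $d(p,x)\ge R-\eta$. Define
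\begin{align*}
\ell(z)&=\frac{d(p,z)^2+\delta^2-d(\bar x,z)^2}{2\delta},\\
\varphi(y)&=\inf_{z\in B}\Big(\ell(z)+\frac{d(p,z)^2}{8\delta}+d(z,y)\Big).
\end{align*}
The function $\varphi$ stands in for the distance to a point beyond $p$ on the geodesic from $x$, which need not exist. The sum of the first two terms in the infimum is convex on $B$, by~\eqref{eq:conc} and the \cat inequality. Since $d$ is jointly convex, $\varphi$ is convex on all of $X$. It is $1$-Lipschitz, and $-\delta\le\varphi\le d(p,\cdot)$ because $|\ell(z)|\le d(p,z)$.

With $t=d(p,x)$, the \cat inequality along $[p,x]$ gives
$$d(z,x)^2\ge t^2-2t\ell(z)+d(p,z)^2\ge(t-\ell(z))^2.$$
Therefore $\varphi(x)\ge d(p,x)\ge R-\eta$. On the other hand, the choice $z=\bar y$ shows that
\begin{equation}\label{eq:phi}
\varphi(y)\le d(p,y)+\frac\delta8-\frac{d(\bar x,\bar y)^2}{2\delta}\qquad\text{whenever }d(p,y)\ge\delta.
\end{equation}

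Let $f_\eta=f+\sqrt\eta\,\varphi$, which tends to $f$ in $\mathcal F$, and let $y\in S(f_\eta,\eta)$. Since $f_\eta(y)>f_\eta(x)-\eta$ and $f(y)<f(x)+\eta$, we have
$$d(p,y)\ge\varphi(y)\ge\varphi(x)-2\sqrt\eta\ge R-o(1).$$
Also $d(p,y)\le R+o(1)$ by~\eqref{eq:slice} and~\eqref{eq:rad}. Now~\eqref{eq:phi} yields $d(\bar x,\bar y)\le\delta/2+o(1)$, and so
$$d(\bar x,y)\le d(\bar x,\bar y)+d(p,y)-\delta\le R-\delta/2+o(1)$$
uniformly in $y$. Thus $R(f_\eta)\le R-\delta/2+o(1)$, and $f$ is not a point of continuity. This proves the claim.

\step{Dimension two}
Assume~(ii). Since $X$ is bounded and complete, every segment lies in a maximal one. Let $[a,b]$ be maximal. If $b$ is not extreme, it is interior to a maximal segment $[c,c']$. We shall show that $c'$ is extreme. By symmetry so is $c$, and the same reasoning applies at $a$. It will follow that $X$ is even the convex hull of its extreme points.

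Suppose that $c'$ is interior to a segment $I$. There are no distinct $u,u'\in I$ with $u\in[c,u']$, for otherwise $[c,u']\cup I$ would be a segment extending $[c,c']$ beyond $c'$. In particular $c\notin I$. As geodesics do not branch, the segments $[c,u]$ with $u\in I$ pairwise meet only at $c$. Their union is thus an embedded closed disc $D$, with $b$ in its interior.

Let $Q$ and $Q_0$ be the unions of the segments from $a$ to the points of $D$ and of $\partial D$ respectively. Both are compact, and $b\notin Q_0$ because $[a,b]$ is maximal. Choose a small open disc around $b$ in $D\setminus Q_0$ and collapse its complement to obtain a map $D\cup Q_0\to S^2$. Since $\dim Q\le2$, any map from a closed subset of $Q$ to $S^2$ extends over $Q$, see~\cite[Thm.~VI.4]{HW}. Compose such an extension with the natural map from the abstract cone over $D$ onto $Q$. We obtain a map from a three-ball to $S^2$ that has degree $\pm1$ on the boundary. This contradiction completes the proof of Theorem~B.

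\end{document}
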